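\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A short proof of Brendle's isoperimetric inequality for varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the isoperimetric and Michael--Simon inequalities with Brendle's constant for integral varifolds with locally bounded first variation. The constant is sharp in codimension two. The proof applies Brenier's theorem to a Gaussian smoothing of the weight measure, and the only regularity it uses is the existence of approximate tangent planes. It therefore extends the Michael--Simon inequality to rectifiable varifolds with arbitrary real multiplicity.
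\end{abstract}

\maketitle

\section{Introduction}

The inequalities of Allard~\cite{All72} and Michael--Simon~\cite{MS73} bound the area of a generalized surface in terms of its boundary and mean curvature. Their constants are not optimal. Almgren~\cite{Alm86} found the optimal isoperimetric constant for area-minimizing currents. For arbitrary smooth $n$-dimensional submanifolds of $\bR^{n+m}$ with $m\geq 2$, Brendle~\cite{Bre21} proved the Michael--Simon inequality with the constant
\[
c_{n,m}:=n\Bigl(\frac{(n+m)\,|B^{n+m}|}{m\,|B^m|}\Bigr)^{\frac1n},
\]
where $|B^k|$ is the volume of the unit ball of $\bR^k$. Brendle and Eichmair~\cite{BE23} later obtained this constant by optimal transportation.

Tsiamis~\cite{Tsi26} recently extended Brendle's inequality to compactly supported integral varifolds, and Santilli~\cite{San26} proved the isoperimetric inequality for integral varifolds of finite mass. We give a simpler proof of their result.

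\begin{thm}\label{thm:main}
Let $n,m\geq 2$, and let $V$ be an integral $n$-varifold in $\bR^{n+m}$ with locally bounded first variation. If $V$ has compact support, or more generally finite mass, then
\[
c_{n,m}\,\|V\|(\bR^{n+m})^{\frac{n-1}{n}}\leq\|\delta V\|(\bR^{n+m}).
\]
\end{thm}

Since $c_{n,2}=n|B^n|^{1/n}$, flat round disks give equality when $m=2$. The sharp inequality in codimension one follows from the inclusion $\bR^{n+1}\subset\bR^{n+2}$.

We deduce Theorem~\ref{thm:main} from a Michael--Simon inequality, Theorem~\ref{thm:MS}, which contains the density-weighted inequality of~\cite[Theorem~3.1]{Tsi26}. It holds for every rectifiable varifold with locally bounded first variation. In particular, it needs neither the lower density bound nor the covering by $C^2$ submanifolds that are assumed for real multiplicities in~\cite{San26}. We do not revisit the equality case, which is characterized under additional hypotheses in~\cite[Corollary~1]{Tsi26}. Nor do we recover the sharp constant for submanifolds of codimension three and four, due to Han and Xu~\cite{HX26}.

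The proofs in~\cite{Tsi26,San26}, and that of Gaudet~\cite{Gau26} under stronger hypotheses, carry out the Brendle--Eichmair argument on the varifold itself. They have three main parts. First, Menne's second-order rectifiability theorem~\cite{Men13} covers the varifold by $C^2$ sheets. Second, a Jacobian estimate on the normal bundle of each sheet bounds the pointwise Laplacian of the transport potential from below. Third, this pointwise Laplacian is compared with the distributional one. For the last part, Tsiamis blows up sublevel sets of the potential, while Santilli derives height and tilt decay from Allard's Sobolev inequality. Our argument replaces all three parts by Proposition~\ref{prop:fields}. Its proof uses only the facts about convex functions on Euclidean space that underlie the transport proof of the classical isoperimetric inequality.

\subsection{Strategy of the proof}
Suppose that $V$ has unit mass. We look for smooth vector fields $X_\ve$ with $|X_\ve|\leq1$ whose divergence along $V$ is non-negative and, in the limit $\ve\downarrow0$, at least about $c_{n,m}$ almost everywhere. Theorem~\ref{thm:main} then follows from Fatou's lemma and the definition of $\delta V$.

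The main idea is to smooth the measure \emph{before} transporting it. We convolve $\|V\|$ with a Gaussian of width $\ve$ and take the Brenier map from the result to a thin spherical shell. The field $X_\ve$ is the convolution of this map with the same Gaussian. The Jacobian of the Brenier map is known from the Monge--Amp\`ere equation, and it is at most the product of a tangential and a normal determinant. At scale $\ve$ around a point with a tangent plane, the tangential component of the map is almost constant, unless the divergence is already large. The integral of the normal determinant is then bounded by the measure of a single slice of the shell. This forces the tangential determinant, and hence the tangential divergence, to be large.

Several ingredients are borrowed. Combining a transport map with the arithmetic-geometric mean inequality goes back to Knothe and Gromov~\cite{Gro86}. See~\cite{CNV04} for the version with Brenier's map, \cite{Cas10} for submanifolds, and~\cite{Ser18} for positive tensors with controlled divergence. The target concentrated near the unit sphere and the estimate for its slices come from~\cite{Bre21,BE23}. Both~\cite{Tsi26} and~\cite{San26} test the first variation with gradients of mollified convex potentials. Gaussian smoothing of the weight measure is used by De~Philippis, Gennaioli, Pigati and Rindler~\cite{DGPR26} in an entropy proof of a non-sharp anisotropic inequality. To our knowledge, Proposition~\ref{prop:fields} and its proof are new.

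\section{Convex functions and rectifiable varifolds}\label{section:prelim}

We fix integers $n,m\geq2$ and write $N:=n+m$. Given an $n$-dimensional subspace $T\subset\bR^N$, we denote by $z^\top$ and $z^\perp$ the projections of $z$ to $T$ and $T^\perp$. We write $\tr_T$ for the trace over $T$, and set $\dv_TX:=\tr_TDX$ and $\Delta_T\varphi:=\tr_TD^2\varphi$ for smooth $X$ and $\varphi$. The Gaussian
\[
\gamma(z):=e^{-\pi|z|^2}
\]
has integral $1$ over every linear subspace of $\bR^N$, and $\gamma(z)=\gamma(z^\top)\gamma(z^\perp)$ for every $T$.

We will use the following classical results. Part (i) is Alexandrov's theorem~\cite[\S\S6.3--6.4]{EG15}. The existence statement in (iii) is the theorem of Brenier~\cite{Bre91} and McCann~\cite{McC95}. Part (ii) and the equation in (iii) are in~\cite[\S4]{McC97}.

\begin{proposition}\label{prop:classical}
Let $u:\bR^d\to\bR$ be convex.
\begin{enumerate}[(i)]
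\item At almost every point, $u$ has a second-order Taylor expansion, with Hessian $D^2u\geq0$. The distributional Hessian $(\partial_{ij}u)$ is a positive semidefinite matrix of Radon measures, and its absolutely continuous part has density $D^2u$.
\item For every Borel set $F\subset\bR^d$, we have $\int\mathbf 1_F(Du)\det D^2u\,dz\leq|F|$.
\item Let $\rho$ be a positive probability density on $\bR^d$, and let $K\subset\bR^d$ be compact with $|K|>0$. Then there is a convex function $U:\bR^d\to\bR$ such that $DU\in K$ and $\det D^2U=|K|\,\rho$ almost everywhere.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lemma:gaussian}
If $u:\bR^N\to\bR$ is convex and Lipschitz, then
\[
\int(\tr_TD^2u)\,\gamma\,dz\leq\int u\,\Delta_T\gamma\,dz.
\]
If the right-hand side is zero, then $(Du)^\top$ is almost everywhere equal to a constant.
\end{lemma}

\begin{proof}
Choose orthonormal coordinates whose first $n$ axes span $T$. Test the non-negative measures $\partial_{ii}u$ with $\gamma\,\chi(\cdot/R)$, where $\chi$ is a radially non-increasing cutoff function equal to $1$ near the origin. Letting $R\to\infty$ gives
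\[
\int u\,\Delta_T\gamma\,dz=\sum_{i=1}^n\int\gamma\,d(\partial_{ii}u).
\]
Discarding the singular parts proves the inequality. If the sum is zero, then $\partial_{ii}u=0$ for $i\leq n$, because $\gamma>0$. In a positive semidefinite matrix, a row vanishes whenever its diagonal entry does. Hence $\partial_j(\partial_iu)=0$ as distributions for all $i\leq n$ and $j\leq N$.
\end{proof}

We next recall the notions we need from~\cite[\S\S11, 12, 15, 39]{Sim83}. A Radon measure $\mu$ on $\bR^N$ has \emph{tangent plane $T$ with multiplicity $\kappa\in[0,\infty)$ at $x$} if
\begin{equation}\label{eqn:tangent}
\lim_{\ve\downarrow0}\ve^{-n}\int\varphi\Bigl(\frac{w-x}{\ve}\Bigr)\,d\mu(w)=\kappa\int_T\varphi\,d\cH^n\qquad\text{for all }\varphi\in C_c(\bR^N).
\end{equation}
A rectifiable $n$-varifold $V$ has weight $\|V\|=\theta\,\cH^n\mres M$, where $M$ is countably $n$-rectifiable and $\theta>0$ is locally integrable on $M$. It is integral if $\theta$ takes integer values. At $\|V\|$-a.e.\ $x$, the weight has a tangent plane $T_xV$ with multiplicity $\theta(x)=\Theta^n(\|V\|,x)$. If $g\geq0$ is $\cH^n$-integrable on $M$, then $g\,\cH^n\mres M$ has the same tangent plane, with multiplicity $g(x)$, whenever such an $x$ is also a $\|V\|$-Lebesgue point of $g/\theta$. This is the case $\|V\|$-almost everywhere.

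The first variation of $V$ is $\delta V(X):=\int\dv_{T_xV}X\,d\|V\|$, for $X\in C^1_c(\bR^N;\bR^N)$. When it is locally bounded, it is a vector-valued Radon measure, and we write
\[
\delta V=-H_V\|V\|+\delta_sV,\qquad\|\delta V\|=|H_V|\,\|V\|+|\delta_sV|,
\]
with $\delta_sV$ singular with respect to $\|V\|$. The tangential gradient of a Lipschitz function $f$ is denoted by $\nabla^Vf$. The following identity is standard.

\begin{lemma}\label{lemma:first-variation}
Let $V$ be rectifiable with locally bounded first variation. If $X$ is a smooth vector field and $f$ is a compactly supported Lipschitz function, then
\[
\int f\dv_{T_xV}X\,d\|V\|=-\int\la\nabla^Vf+fH_V,X\rg\,d\|V\|+\int f\,\la X,d\delta_sV\rg.
\]
\end{lemma}

\begin{proof}
For smooth $f$, this is the definition of $\delta V(fX)$. In general, the mollifications $f_j$ of $f$ converge uniformly, with bounded Lipschitz constants and supports in a fixed compact set. In any chart of a $C^1$ submanifold, their derivatives therefore converge weak-$*$ in $L^\infty$ to those of $f$. Up to a null set, $M$ is a countable disjoint union of measurable subsets of such charts. Thus $\nabla^Vf_j\to\nabla^Vf$ weak-$*$ in $L^\infty(\|V\|)$, and the identity passes to the limit.
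\end{proof}

\section{An optimal transportation scheme for smoothed measures}\label{section:transport}

Our goal is the following inequality.

\begin{theorem}\label{thm:MS}
Let $V$ be a rectifiable $n$-varifold in $\bR^{n+m}$ with weight $\theta\,\cH^n\mres M$ and locally bounded first variation. For every compactly supported Lipschitz function $f$,
\begin{equation}\label{eqn:MS}
c_{n,m}\Bigl(\int_M|\theta f|^{\frac n{n-1}}\,d\cH^n\Bigr)^{\frac{n-1}n}\leq\int|\nabla^Vf+fH_V|\,d\|V\|+\int|f|\,d|\delta_sV|.
\end{equation}
If $V$ is integral and $I:=\int|f|^{\frac n{n-1}}\,d\|V\|>0$, then also
\begin{equation}\label{eqn:MS-integral}
c_{n,m}\,I^{-\frac1n}\int\theta^{\frac1n}|f|^{\frac n{n-1}}\,d\|V\|\leq\int\sqrt{|\nabla^Vf|^2+f^2|H_V|^2}\,d\|V\|+\int|f|\,d|\delta_sV|,
\end{equation}
and consequently $c_{n,m}I^{\frac{n-1}n}\leq\int|\nabla^Vf|\,d\|V\|+\int|f|\,d\|\delta V\|$.
\end{theorem}

When $V$ has compact support, multiplication by a cutoff function shows that $f$ may be any Lipschitz function defined near that support. Then~\eqref{eqn:MS-integral} is the inequality of~\cite[Theorem~3.1]{Tsi26}.

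The test fields come from the next proposition, which applies to an arbitrary probability measure.

\begin{proposition}\label{prop:fields}
Let $K$ be a compact subset of the closed unit ball of $\bR^N$ with $|K|>0$, and let $\alpha>0$ satisfy
\begin{equation}\label{eqn:slices}
\cH^m(K\cap L)\leq\alpha\,|K|\qquad\text{for every affine $m$-plane }L.
\end{equation}
For every Borel probability measure $\mu$ on $\bR^N$, there are smooth vector fields $X_\ve$, $\ve>0$, such that:
\begin{enumerate}[(i)]
\item $|X_\ve|\leq1$, and $DX_\ve$ is symmetric and positive semidefinite, everywhere on $\bR^N$;
\item whenever $\mu$ has tangent plane $T$ with multiplicity $\kappa$ at a point $x$,
\[
\liminf_{\ve\downarrow0}\,\dv_TX_\ve(x)\geq n\Bigl(\frac\kappa\alpha\Bigr)^{\frac1n}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma_\ve(z):=\ve^{-N}\gamma(z/\ve)$. Since $\gamma_\ve*\mu$ is a positive probability density, Proposition~\ref{prop:classical}(iii) gives a convex function $U_\ve:\bR^N\to\bR$ with
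\begin{equation}\label{eqn:MA}
DU_\ve\in K\qquad\text{and}\qquad\det D^2U_\ve=|K|\;\gamma_\ve*\mu\qquad\text{almost everywhere}.
\end{equation}
In particular, $U_\ve$ is $1$-Lipschitz. We define
\[
X_\ve:=D(\gamma_\ve*U_\ve).
\]
This is the gradient of a smooth, convex, $1$-Lipschitz function, so (i) holds.

To prove (ii), we may assume that $x=0$ and that the lower limit, which we call $\ell$, is finite. Choose $\ve_k\downarrow0$ with $\ell_k:=\dv_TX_{\ve_k}(0)\to\ell$, and consider the rescaled potentials
\[
u_k(z):=\frac{U_{\ve_k}(\ve_kz)-U_{\ve_k}(0)}{\ve_k}.
\]
They are convex and $1$-Lipschitz, vanish at the origin, and satisfy $Du_k\in K$ almost everywhere. Let $A_k$ and $B_k$ be the diagonal blocks of $D^2u_k$ corresponding to $T$ and $T^\perp$, respectively.

\smallskip\noindent\textbf{Step 1: The tangential block.}
Differentiating the identity $X_{\ve_k}(\ve_kz)=D(\gamma*u_k)(z)$ at $z=0$ gives
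\begin{equation}\label{eqn:divergence}
\int u_k\,\Delta_T\gamma\,dz=\ve_k\ell_k.
\end{equation}
By Lemma~\ref{lemma:gaussian}, it follows that
\begin{equation}\label{eqn:a}
\int a_k\,\gamma\,dz\leq\frac{\ell_k}n,\qquad\text{where }\;a_k:=\frac{\tr A_k}{n\,\ve_k}\geq0.
\end{equation}

After passing to a subsequence, $u_k$ converges locally uniformly to a convex $1$-Lipschitz function $u$. At a point where $u$ and all the $u_k$ are differentiable, every cluster point of $Du_k$ is a subgradient of $u$, so $Du_k\to Du$ almost everywhere. Since $|u_k(z)|\leq|z|$, dominated convergence in~\eqref{eqn:divergence} gives $\int u\,\Delta_T\gamma\,dz=0$. By the second part of Lemma~\ref{lemma:gaussian}, there is a vector $p\in T$ such that
\begin{equation}\label{eqn:p}
(Du_k)^\top\to p\qquad\text{almost everywhere on }\bR^N.
\end{equation}

\smallskip\noindent\textbf{Step 2: The normal block.}
Let $F$ be a bounded open subset of $T^\perp$ containing the slice $\{y\in T^\perp:p+y\in K\}$. For almost every $z$,
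\begin{equation}\label{eqn:eventually}
(Du_k(z))^\perp\in F\qquad\text{for all sufficiently large }k.
\end{equation}
Otherwise, by~\eqref{eqn:p} and the compactness of $K$, a subsequence of $Du_k(z)$ would converge to a point $p+y\in K$ with $y\in T^\perp\setminus F$.

For $s\in T$, the function $y\mapsto u_k(s+y)$ is convex on $T^\perp$. Wherever $u_k$ has a second-order expansion, this function has gradient $(Du_k)^\perp$ and Hessian $B_k$. Proposition~\ref{prop:classical}(ii) in dimension $m$ therefore gives, for almost every $s\in T$,
\[
\int_{s+T^\perp}\mathbf 1_F\bigl((Du_k)^\perp\bigr)\det B_k\,d\cH^m\leq\cH^m(F).
\]
We multiply by $\gamma(s)$ and integrate over $T$. Since $\gamma(z^\top)=\gamma(z)/\gamma(z^\perp)$, the result is
\begin{equation}\label{eqn:b}
\int b_k\,\gamma\,dz\leq\cH^m(F),\qquad\text{where }\;b_k(z):=\frac{\mathbf 1_F\bigl((Du_k(z))^\perp\bigr)\det B_k(z)}{\gamma(z^\perp)}\geq0.
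\end{equation}

\smallskip\noindent\textbf{Step 3: The full determinant.}
The determinant of a positive semidefinite matrix is at most the product of its diagonal entries. In an orthonormal basis that diagonalizes $A_k$ and $B_k$, this is Fischer's inequality $\det D^2u_k\leq\det A_k\det B_k$. Also, $\det A_k\leq(\ve_ka_k)^n$ by the arithmetic-geometric mean inequality. Using~\eqref{eqn:eventually} and then~\eqref{eqn:MA}, we obtain for almost every $z$, and all large $k$ depending on $z$,
\[
a_k(z)^n\,b_k(z)\geq\frac{\det D^2u_k(z)}{\ve_k^n\,\gamma(z^\perp)}=\frac{|K|}{\gamma(z^\perp)}\;\ve_k^{-n}\int\gamma\Bigl(z-\frac w{\ve_k}\Bigr)\,d\mu(w).
\]
Applying~\eqref{eqn:tangent} to compactly supported functions that increase to $\gamma(z-\cdot)$, we find
\[
\liminf_{k\to\infty}\ve_k^{-n}\int\gamma\Bigl(z-\frac w{\ve_k}\Bigr)\,d\mu(w)\geq\kappa\int_T\gamma(z-s)\,d\cH^n(s)=\kappa\,\gamma(z^\perp).
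\]
Hence $\liminf_ka_k^nb_k\geq\kappa|K|$ almost everywhere. We now apply Fatou's lemma and H\"older's inequality for the probability measure $\gamma\,dz$, followed by~\eqref{eqn:a} and~\eqref{eqn:b}:
\begin{align*}
\kappa\,|K|&\leq\liminf_{k\to\infty}\Bigl(\int(a_k^nb_k)^{\frac1{n+1}}\,\gamma\,dz\Bigr)^{n+1}\\
&\leq\liminf_{k\to\infty}\Bigl(\int a_k\,\gamma\,dz\Bigr)^n\int b_k\,\gamma\,dz\leq\Bigl(\frac\ell n\Bigr)^n\cH^m(F).
\end{align*}
The infimum of $\cH^m(F)$ over all admissible $F$ is $\cH^m(K\cap(p+T^\perp))$, which is at most $\alpha|K|$ by~\eqref{eqn:slices}. Thus $\kappa\leq(\ell/n)^n\alpha$, which is (ii).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:MS}]
Denote the right-hand side of~\eqref{eqn:MS} by $E(f)$. We have $\nabla^V|f|=\operatorname{sign}(f)\nabla^Vf$ almost everywhere, and $\nabla^Vf=0$ almost everywhere on $\{f=0\}$. We may therefore replace $f$ by $|f|$ and assume that $f\geq0$.

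Let $g\geq0$ satisfy $\int_Mg\,d\cH^n=1$. Take $K$ and $\alpha$ as in Proposition~\ref{prop:fields}, and let $X_\ve$ be the fields associated with $\mu:=g\,\cH^n\mres M$. Since $|X_\ve|\leq1$, Lemma~\ref{lemma:first-variation} gives
\[
\int f\dv_{T_xV}X_\ve\,d\|V\|\leq E(f).
\]
The integrand is non-negative, and at $\|V\|$-a.e.\ $x$ the measure $\mu$ has tangent plane $T_xV$ with multiplicity $g(x)$. Proposition~\ref{prop:fields}(ii) and Fatou's lemma, along any sequence $\ve\downarrow0$, yield
\begin{equation}\label{eqn:alpha}
n\,\alpha^{-\frac1n}\int_M\theta f\,g^{\frac1n}\,d\cH^n\leq E(f).
\end{equation}

We choose $K$ to be the shell $\{\xi:1-t\leq|\xi|^2\leq1\}$, with $0<t<1$. If $L$ is an affine $m$-plane at distance $r$ from the origin, then
\[
\cH^m(K\cap L)=|B^m|\Bigl((1-r^2)_+^{\frac m2}-(1-r^2-t)_+^{\frac m2}\Bigr)\leq\frac m2\,|B^m|\,t,
\]
because $\tau\mapsto\tau_+^{m/2}$ is $\frac m2$-Lipschitz on $(-\infty,1]$ when $m\geq2$. So~\eqref{eqn:slices} holds with
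\[
\alpha=\frac{m\,|B^m|\,t}{2\,|B^N|\,\bigl(1-(1-t)^{N/2}\bigr)},\qquad\text{which tends to }\;\frac{m\,|B^m|}{N\,|B^N|}\;\text{ as }t\downarrow0.
\]
In the limit, \eqref{eqn:alpha} becomes
\begin{equation}\label{eqn:dual}
c_{n,m}\int_M\theta f\,g^{\frac1n}\,d\cH^n\leq E(f).
\end{equation}
Here $g^{1/n}$ is an arbitrary non-negative function of unit norm in $L^n(\cH^n\mres M)$, and $\cH^n\mres M$ is $\sigma$-finite. Taking the supremum over $g$ proves~\eqref{eqn:MS}.

For $g=\theta f^{\frac n{n-1}}/I$, the left-hand side of~\eqref{eqn:dual} is that of~\eqref{eqn:MS-integral}. The right-hand sides also agree, by Brakke's theorem~\cite[5.8]{Bra78} that an integral varifold with locally bounded first variation satisfies $H_V(x)\perp T_xV$ for $\|V\|$-a.e.\ $x$. This proves~\eqref{eqn:MS-integral}, and it is our only use of Brakke's theorem. The last assertion follows from either~\eqref{eqn:MS} or~\eqref{eqn:MS-integral}, using $\theta\geq1$ and the triangle inequality.
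\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply~\eqref{eqn:MS} to $f(x)=\min\{1,(2-|x|/R)_+\}$. Since $\theta\geq1$, we have $\theta^{\frac n{n-1}}\geq\theta$, and hence
\[
c_{n,m}\,\|V\|(\{|x|\leq R\})^{\frac{n-1}n}\leq\frac{\|V\|(\bR^N)}R+\|\delta V\|(\bR^N).
\]
The theorem follows by letting $R\to\infty$.
\end{proof}

\end{document}
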